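\documentclass[12pt,leqno,a4paper]{amsart}
\usepackage{amssymb,enumerate}

\newcommand{\FF}{{\mathbb{F}}}
\newcommand{\QQ}{{\mathbb{Q}}}
\newcommand{\fA}{{\mathfrak{A}}}
\newcommand{\fS}{{\mathfrak{S}}}
\newcommand{\bC}{{\mathbf{C}}}
\newcommand{\bE}{{\mathbf{E}}}
\newcommand{\bF}{{\mathbf{F}}}
\newcommand{\bG}{{\mathbf{G}}}
\newcommand{\bN}{{\mathbf{N}}}
\newcommand{\bO}{{\mathbf{O}}}
\newcommand{\bZ}{{\mathbf{Z}}}
\newcommand{\cF}{{\mathcal{F}}}
\newcommand{\cG}{{\mathcal{G}}}
\newcommand{\cS}{{\mathcal{S}}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\IBr}{\operatorname{IBr}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Inn}{\operatorname{Inn}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\nor}{\trianglelefteq}
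\let\vhi=\varphi
\let\la=\lambda

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Main Theorem}
\newtheorem*{thmB}{Structure Theorem}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Blocks with One Orbit of Modular Characters]
{On Blocks with One Orbit of Modular Characters}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $B$ be a $p$-block of a finite group $G$ whose irreducible Brauer characters
are conjugate under $\Aut(G)$; for example, $B$ may have only one. We prove for
every prime $p$ that each of them lifts to an ordinary character with the same
field of values. For odd $p$ this is the only $p$-rational lift, which answers a
question of Robinson. We also show that $B$ is basically Morita equivalent, over
the unramified ring of Witt vectors, to a twisted group algebra of a group
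determined by its fusion system.
\end{abstract}

\maketitle

\section{Introduction}

An irreducible Brauer character of a finite group need not lift to an ordinary
character, and when it does there may be no preferred lift. Malle, Navarro and
Sp\"ath \cite{MNS} proved that a lift exists in every $p$-block with just one
irreducible Brauer character, and that for odd $p$ some lift is $p$-rational.
They obtained no rationality statement for $p=2$, and they left open the
question of G.~R.~Robinson whether the $p$-rational lift is unique for odd $p$.

\medskip

We settle both points, for a larger class of blocks. Let us call a $p$-block $B$
of a finite group $G$ \emph{transitive} if $\IBr(B)$ is a single
$\Aut(G)_B$-orbit. Write $\cG=\Gal(\overline\QQ/\QQ)$.

\begin{thmA}
 Let $p$ be any prime, let $B$ be a transitive $p$-block of a finite group $G$,
 and let $\vhi\in\IBr(B)$.
 \begin{enumerate}[\rm(a)]
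  \item There is a lift $\chi\in\Irr(B)$ of $\vhi$ with the same stabiliser as
   $\vhi$ in $\Aut(G)\times\cG$. In particular $\QQ(\chi)=\QQ(\vhi)$, and $\chi$
   is $p$-rational.
  \item If $p$ is odd, then $\vhi$ has no other $p$-rational lift.
 \end{enumerate}
\end{thmA}

No lift can have a smaller field of values, and the group of order~2 shows that
(b) fails for $p=2$. Uniqueness was known for $p$-solvable groups, by Isaacs
\cite{Is74}, and for nilpotent blocks, by Brou\'e and Puig \cite{BP}.

Kessar and Linckelmann conjectured that a block with one modular character is
Morita equivalent to a block of a $p$-solvable group (see \cite{MNS}). Jiang,
Zhang and Zhou \cite{JZZ} showed that transitive blocks with abelian defect
groups are inertial. Very recently, Zhang and Zhou \cite[Thm.~1.1]{ZZ} proved the
full conjecture, with a solvable group. Their equivalence is defined over a
sufficiently large, in general ramified, valuation ring, and their theorem makes
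no assertion on its source, on defect groups or on fusion. We deduce part~(b)
from the following sharper result. Here $k=\overline\FF_p$, and $W$ is the ring
of Witt vectors of $k$, so $W/pW=k$. A Morita equivalence is \emph{basic} if it
is given by a bimodule with endopermutation source.

\begin{thmB}
 Let $B$ be a transitive $p$-block with defect group $D$ and fusion
 system~$\cF$. There are a finite group $L$ with Sylow $p$-subgroup $D$ and a
 class $\alpha\in H^2(L,k^\times)$ such that
 \begin{enumerate}[\rm(1)]
  \item $\bC_L(\bO_p(L))\le\bO_p(L)$ and $\cF=\cF_D(L)$;
  \item $B$ is basically Morita equivalent over $W$ to the twisted group algebra
   $W_\alpha L$, which is a block of a central $p'$-extension of $L$; and
  \item if $|\IBr(B)|=1$, then $L$ is solvable.
 \end{enumerate}
\end{thmB}

By (1), $\cF$ is constrained and $L$ is its model, so $L$ is determined by $\cF$
\cite[Thm.~III.5.10]{AKO}. When $B$ is nilpotent we have $L=D$, and (2) is
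Puig's theorem \cite{Pu88}. It also follows that the simple modules of $B$ have
endopermutation sources, and that the Morita equivalence class of $B$ can be
read off in a local subgroup (Corollary~\ref{cor:local}). We do not decide
whether these sources are torsion in the Dade group.

Our proofs depend on the Classification of Finite Simple Groups, through the
work on quasi-simple groups in \cite{MNS} and \cite{JZZ} and through the
solvability theorem of \cite{NST} and \cite{Sa}. As in \cite{JZZ} and \cite{ZZ},
we reduce by Clifford theory and use nilpotent blocks covering the blocks of the
components. There are two further ingredients. The first is a version, inside
finite groups, of the duality for crossed products \cite{CoMo}. It allows us to
enlarge a normal subgroup until the K\"ulshammer--Puig theorem applies, without
changing the basic Morita equivalence class (Lemma~\ref{lem:dual}). The second,
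needed for $p=2$, is a choice of lift in nilpotent blocks that commutes with all
Galois automorphisms (Lemma~\ref{lem:can}).

\section{A result on quasi-simple groups}   \label{sec:qs}

For characters and blocks we use the notation of \cite{N}. Blocks are identified
with their idempotents in $WG$. We write $\bZ_{p'}(G)=\bO_{p'}(\bZ(G))$, and we
call a block \emph{faithful} if the character of $\bZ_{p'}(G)$ below it is
faithful.

\subsection{General observations}   \label{subsec:gen}
The group $\cG$ permutes the blocks of $G$ and commutes with block induction.
Indeed, if $e^G$ is defined and $\xi\in\Irr(e)$, then $e^G$ is the only block
$B$ such that the degree of the $B$-part of $\xi^G$ has the same $p$-part as
$\xi^G(1)$, see \cite[Cor.~(6.4)]{N}. Inclusion of Brauer pairs can be defined
by block induction \cite{AB}, so $\cG$ preserves it. The same is true of
multiplication by a linear character of $p'$-order. In particular both
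operations preserve nilpotency.

Direct products of nilpotent blocks are nilpotent, and nilpotency passes to and
from central quotients. If $N\nor H$ has $p$-power index, then a block of $H$ is
nilpotent if and only if the blocks of $N$ that it covers are (see \cite{Ca},
\cite{KP}).

In Section~\ref{sec:two} we need a slightly weaker hypothesis than transitivity.
A block of $G$ is \emph{weakly transitive} if any two of its irreducible Brauer
characters are $\Aut(G)$-conjugate up to a linear factor. For transitive blocks
the next lemma is in \cite[Sect.~2]{JZZ}.

\begin{lem}   \label{lem:comp}
 Let $c$ be a block of $E=\bE(G)$ covered by a weakly transitive block $b$ of
 $G$. Then $c$ is transitive, and so are the blocks of the components of $G$
 that it covers.
\end{lem}

\begin{proof}
Every member of $\IBr(c)$ lies below a member of $\IBr(b)$. As $E$ is perfect
and characteristic, Clifford's theorem shows that $c$ is transitive. Let
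$X_1,\ldots,X_n$ be the components, and $c_i$ the block of $X_i$ covered by $c$.
Then $\IBr(c)$ is identified with $\prod_i\IBr(c_i)$. By transitivity, the
multi-set of isomorphism types of the pairs $(X_i,\eta_i)$ is the same for all
$(\eta_1,\ldots,\eta_n)\in\IBr(c)$. Varying one coordinate only, we see that each
$c_i$ is transitive.
\end{proof}

\subsection{Envelopes}   \label{subsec:env}
Let $E$ be a finite group and $\Inn(E)\le A\le\Aut(E)$. An \emph{$A$-envelope}
of $E$ is a finite group $\tilde E$ with $E\nor\tilde E$ and $\tilde E/E$ an
abelian $p'$-group, together with an action of $A$ on $\tilde E$ by
automorphisms. We require that this action extends the one on $E$, and that the
inner automorphism given by $x\in E$ acts on $\tilde E$ as conjugation by $x$.
In particular $\bZ(E)\le\bZ(\tilde E)$. The blocks of $\tilde E$ covering a given
block of $E$ differ by linear characters of $\tilde E/E$, so if one of them is
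nilpotent then all are.

Suppose that $E\nor H$ and that the automorphisms of $E$ induced by $H$ lie
in~$A$. Then we can form
$$\tilde H=(\tilde E\rtimes H)/\{(x^{-1},x)\mid x\in E\}.$$
We have $\tilde H=\tilde EH$, $\tilde E\nor\tilde H$ and $\tilde E\cap H=E$. An
automorphism of $H$ whose restriction to $E$ lies in $A$ extends to $\tilde H$.

The following is assembled from \cite{MNS} and \cite{JZZ}. For groups of Lie type
we follow the proof of \cite[Prop.~3.1]{ZZ}.

\begin{thm}   \label{thm:qs}
 Let $c$ be a faithful transitive $p$-block of a quasi-simple group $X$. Unless
 $p=5$ and $X=6.\fA_6$, there is an $\Aut(X)$-envelope of $X$ in which the
 blocks covering $c$ are nilpotent.
\end{thm}

\begin{proof}
If $c$ is nilpotent we take $\tilde X=X$, so assume that it is not. The block
$c^*$ of $X^*=X/\bO_p(X)$ dominated by $c$ is then faithful, transitive and not
nilpotent. By \cite[Prop.~3.1]{MNS}, $X/\bZ(X)$ is not of Lie type in
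characteristic~$p$.

Suppose that $X/\bZ(X)$ is alternating, sporadic or the Tits group, or that $X^*$
is an exceptional covering group. The transitive blocks of positive defect of
these groups are listed in \cite[Prop.~2.6, Thm.~2.8, Prop.~2.11]{MNS}. They have
defect~1, so those with one Brauer character are nilpotent. In the remaining
cases either $p=5$ and $X^*$ is $2.\fA_6$ or $6.\fA_6$, or $p=3$ and $X^*$ is one
of
$$2.J_2,\qquad 2.HS,\qquad 2.G_2(4),\qquad 2.\fA_n\quad(n\ne6,7).$$
(The groups $2.\fA_6$ and $2.\fA_7$ have no faithful 3-blocks of defect~1.) The
Schur multipliers involved are prime to $p$, so $X=X^*$. For $p=3$ there is a
group $\tilde X=X.2$ with $\tilde X/\bZ(X)=\Aut(X)$, see \cite{Atl}, and this is
an envelope. It interchanges the two Brauer characters in $c$. Hence the block
of $\tilde X$ covering $c$ has defect~1 and one Brauer character, and is
nilpotent. The group $2.\fA_6\cong\SL_2(9)$ is included in the case below.

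The exceptional part of the multiplier of a group of Lie type has order a power
of the defining characteristic. So we are left with $X=\bG^F/Z$, where $\bG$ is
simple and simply connected in characteristic different from $p$, $F$ is a
Steinberg endomorphism and $Z$ is central. Among the Suzuki and Ree groups, the
proof of \cite[Lemma~4.4]{JZZ} leaves only ${}^2G_2(q)$ with $p=2$. There the
principal block is not transitive. In every other block the ordinary irreducible
characters have equal degrees \cite{Wa}, so that it is nilpotent by \cite{OT}.

Thus $F$ is a Frobenius map. We use \cite[Prop.~3.8]{JZZ}: if
$\bG\hookrightarrow\tilde\bG$ is a regular embedding, then a transitive $p$-block
of $\bG^F$ is nilpotent or is covered by a nilpotent block of $\tilde\bG^F$. It
applies to the block of $\bG^F$ dominating $c$, because automorphisms of $X$ lift
to $\bG^F$. If $\bZ(\bG)=1$ we may take $\tilde\bG=\bG$, and $c$ would be
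nilpotent. So there are no exceptional graph automorphisms. We choose the regular
embedding so that the group $\mathcal D$ of field and graph automorphisms acts on
$\tilde\bG^F$. Then
$$\Aut(\bG^F)=(\tilde\bG^F\rtimes\mathcal D)/\bZ(\tilde\bG^F)$$
acts on $\tilde\bG^F$. Hence $\Aut(X)$, which is the stabiliser of $Z$, acts on
$Y=\tilde\bG^F/Z$, and $c$ is covered by a nilpotent block of $Y$. Let
$\tilde X/X$ be the Hall $p'$-subgroup of the abelian group $Y/X$. As
$|Y:\tilde X|$ is a power of $p$, the envelope $\tilde X$ is as required.
\end{proof}

\begin{cor}   \label{cor:env}
 Let $c$ be a faithful transitive block of a group $E=\bE(E)$. If $p=5$, assume
 that no component of $E$ is isomorphic to $6.\fA_6$. Let $A$ be the group of
 automorphisms of $E$ that send $c$ to a Galois conjugate. Then $E$ has an
 $A$-envelope in which the blocks covering $c$ are nilpotent.
\end{cor}

\begin{proof}
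Write $E=(X_1\times\cdots\times X_n)/Z$, where the $X_i$ are the components and
$Z$ is central. The group $A$ acts on the direct product and normalises $Z$. The
block $c_i$ of $X_i$ covered by $c$ is faithful, and transitive by
Lemma~\ref{lem:comp}. Choose an envelope as in Theorem~\ref{thm:qs} for one
component in each $A$-orbit, and transport it to the others by elements of $A$.
Since $\cG$ preserves nilpotency, for every $i$ the blocks of $\tilde X_i$
covering $c_i$ are nilpotent. On an orbit of $r$ copies of $X$, the group $A$
acts through $\Aut(X)\wr\fS_r$, which also acts on $\tilde X^r$. So we may take
$\tilde E=(\tilde X_1\times\cdots\times\tilde X_n)/Z$.
\end{proof}

\subsection{The group $6.\fA_6$}
The one exception in Theorem~\ref{thm:qs} can be treated directly.

\begin{lem}   \label{lem:A6}
 Let $p=5$, let $c$ be a faithful block of $X=6.\fA_6$, let $D$ be a Sylow
 $5$-subgroup of $X$ and $N=\bN_X(D)$. Then $c\in W\bZ(X)$. There is an
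 idempotent $f\in WXc$, fixed by the stabiliser $A$ of $c$ and $D$ in $\Aut(X)$,
 such that $WXfWX=WXc$ and $y\mapsto yf$ is an isomorphism $WNc\to fWXf$.
\end{lem}

\begin{proof}
The irreducible characters over a faithful character of $\bZ(X)$ have degrees
$6,6,12,12$. They form one block, with two simple modules of dimension~6. So
$c\in W\bZ(X)$, and $c$ is also a block of $N$. As $D$ is a trivial intersection
subgroup, the $(WXc,WNc)$-bimodule $WXc$ has a unique non-projective
indecomposable summand, and this summand induces a stable equivalence of Morita
type.

Let $f$ be a primitive idempotent of $(WXc)^A$ with $\Br_D(f)\ne0$. Then $WXf$ is
an indecomposable module for the group generated by the actions of $X\times N$
and $A$ on $WXc$. In this group the image of $X\times N$ is normal of index
dividing~4. Hence the indecomposable summands of $WXf$ as a bimodule are
conjugate, and none of them is projective. So $WXf$ is the summand above.

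Let $S$ be a simple $kXc$-module. By \cite[Thm.~2.1]{Li96}, $fS$ is an
indecomposable non-projective $kN$-module, so it is the Green correspondent of
$S$. As $N/D$ is abelian, indecomposable $kN$-modules have dimension at most~5.
Since $\dim fS\equiv6\pmod 5$, we get $\dim fS=1$. Thus the stable equivalence
preserves simple modules, and by the same theorem it is a Morita equivalence.
This proves both assertions modulo $p$, and Nakayama's lemma gives them over $W$.
\end{proof}

\section{Basic Morita equivalences}   \label{sec:morita}

We write $b\sim b'$ if the blocks $b$ and $b'$ are basically Morita equivalent
over $W$. This is an equivalence relation, and it preserves defect groups and
fusion systems, see \cite[Sect.~7]{Pu99} or \cite[Sect.~9.11]{Li}. If
$G\nor\Gamma$, we say that $\Gamma$ \emph{acts transitively} on a block $b$ of
$G$ if it stabilises $b$ and is transitive on $\IBr(b)$. Such a group exists if
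and only if $b$ is transitive, since we may take $\Gamma=G\rtimes\Aut(G)_b$.

Let $\kappa(G)$ be the product of the orders of the non-abelian composition
factors of $G$. It is multiplicative on extensions and does not increase on
passing to subgroups. Our inductions are on the pair
$$m(G)=\bigl(\kappa(G),\,|G:\bO_p(G)\bZ_{p'}(G)|\bigr),$$
ordered lexicographically.

The first lemma collects two known reductions; compare \cite[Sect.~2]{JZZ}.

\begin{lem}   \label{lem:KP}
 Let $N\le G$ be normal subgroups of $\Gamma$. Assume that $\Gamma$ acts
 transitively on the block $b$ of $G$, and let $c$ be a block of $N$ covered
 by $b$.
 \begin{enumerate}[\rm(a)]
  \item The group $\Gamma_c$ acts transitively on the Fong--Reynolds
   correspondent $b_c$ of $b$ in $G_c$, and $b\sim b_c$.
  \item If $c$ is nilpotent, then $b\sim b'$ for a transitive block $b'$ of a
   group $G'$ with $G'/(Q\times Z)\cong G_c/N$, where $Q$ is a normal
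   $p$-subgroup and $Z$ is a central $p'$-subgroup of $G'$.
 \end{enumerate}
\end{lem}

\begin{proof}
We have $\Gamma=G\Gamma_c$. The Fong--Reynolds equivalence is given by the
trivial source bimodule $WGb_c$ and commutes with $\Gamma_c$. This proves (a).

In (b) we may now assume that $c$ is $\Gamma$-invariant. We use the
K\"ulshammer--Puig theorem \cite{KP} in the form \cite[Thm.~1.1(b)]{CMT}, which
only requires the residue field to be algebraically closed. It provides an
extension $H$ of $\Gamma/N$ by a defect group $Q$ of $c$, a class
$\alpha\in H^2(H,k^\times)$, and a $\Gamma/N$-graded basic Morita equivalence
between $W\Gamma c$ and $W_\alpha H$. Write $W_\alpha H=W\Gamma'e$, where
$\Gamma'$ is a central extension of $H$ by a cyclic $p'$-group $Z$ and $e$ is a
primitive idempotent of $WZ$. Let $G'\nor\Gamma'$ be the preimage of $G/N$. The
equivalence restricts to a basic one between $WGc$ and $WG'e$
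\cite[Cor.~4.3]{CM}. Being graded, it commutes with the conjugation action of
$\Gamma/G\cong\Gamma'/G'$ on modules. So $\Gamma'$ acts transitively on the block
$b'$ corresponding to $b$.
\end{proof}

We now show that a block which is only covered by a nilpotent block serves just
as well. By Puig \cite{Pu11} such a block is inertial, but we need a statement
about its extensions.

\begin{lem}   \label{lem:dual}
 Let $E\le G$ be normal subgroups of $\Gamma$. Assume that $\Gamma$ acts
 transitively on the block $b$ of $G$, and let $c$ be a block of $E$ covered by
 $b$. Let $\tilde E$ be an $A$-envelope of $E$, where $A$ contains the
 automorphisms induced by $\Gamma$, and assume that the blocks of $\tilde E$
 covering $c$ are nilpotent. Then $b\sim b'$ for a transitive block $b'$ of a
 group $G'$ with $\kappa(G')\le\kappa(G/E)$.
\end{lem}

\begin{proof}
Form $\tilde\Gamma=\tilde E\Gamma$ as in Section~\ref{subsec:env}, and let
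$\tilde G=\tilde EG$. Identify $\Lambda=\tilde E/E$ with the set of cosets
$\tilde\Gamma/\Gamma$. Then $\tilde\Gamma$ acts on $\Lambda$, with $\tilde E$
acting by translations and $\Gamma$ by group automorphisms. Let $Z$ be cyclic of
order $|\Lambda|$, and let $R$ be the abelian $p'$-group of all maps
$$\Lambda\to Z,\quad x\mapsto z\la(x)\qquad(z\in Z,\ \la\in\Hom(\Lambda,Z)).$$
We identify $Z$ with the constant maps. The group $\tilde\Gamma$ acts on $R$ by
$({}^gr)(x)=r(g^{-1}\cdot x)$ and centralises $Z$. Put
$$\hat G=R\rtimes\tilde G\ \nor\ \hat\Gamma=R\rtimes\tilde\Gamma.$$

Choose a faithful $\zeta\in\Irr(Z)$ and define $\omega\in\Irr(R)$ by
$\omega(r)=\zeta(r(1))$. Let $e_\omega\in WR$ be its idempotent. The maps in $R$
separate the points of $\Lambda$, so the stabiliser of $\omega$ in $\hat G$ is
$RG$. The map $y\mapsto ye_\omega$ is an isomorphism $WG\to W[RG]e_\omega$. Hence
$be_\omega$ is a block of $RG$, equivalent to $b$ by a trivial source bimodule.
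Let $\hat b$ be its Fong--Reynolds correspondent in $\hat G$. Then $b\sim\hat b$.
Both steps commute with $\Gamma$, and $\hat\Gamma=\hat G\Gamma$, so $\hat\Gamma$
acts transitively on $\hat b$.

A translation multiplies each element of $R$ by a constant, that is,
$[R,\tilde E]\le Z$. Therefore $\hat E=Z\times\tilde E$ is normal in
$\hat\Gamma$. The simple modules in $\hat b$ are induced from those in
$be_\omega$, so $\hat b$ covers $c$. Thus $\hat b$ covers a block of $\hat E$
that covers $c$, and this block is nilpotent. We apply Lemma~\ref{lem:KP}(b) to
$\hat E\le\hat G$. The result follows, because
$\hat G/\hat E\cong(R/Z)\rtimes(G/E)$.
\end{proof}

Let us call $G$ \emph{reduced} if $\bF^*(G)=\bO_p(G)\times\bZ_{p'}(G)$.

\begin{prop}   \label{prop:red}
 Let $b$ be a transitive block of $G$. If $G$ is not reduced, then $b\sim b'$
 for a transitive block $b'$ of a group $G'$ with $m(G')<m(G)$.
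\end{prop}

\begin{proof}
Let $\Gamma$ act transitively on $b$. If the blocks of $\bF^*(G)$ covered by $b$
are not $G$-invariant, then Lemma~\ref{lem:KP}(a) gives the result, as their
stabilisers contain $\bO_p(G)\bZ_{p'}(G)$. So $b$ covers a unique block of
$\bF^*(G)$, and hence a unique block $c$ of $E=\bE(G)$. Both are
$\Gamma$-invariant.

If $E=1$, we apply Lemma~\ref{lem:KP}(b) to the nilpotent group $N=\bF(G)$. Then
$\kappa(G')=\kappa(G)$ and
$$|G':\bO_p(G')\bZ_{p'}(G')|\le|G:\bF(G)|<|G:\bO_p(G)\bZ_{p'}(G)|.$$

Now let $E\ne1$. We will achieve $\kappa(G')<\kappa(G)$. The kernel of the
character of $\bZ_{p'}(E)$ below $c$ is normal in $\Gamma$ and acts trivially on
$WGb$. After factoring it out, $c$ is faithful. It is transitive by
Lemma~\ref{lem:comp}. So Corollary~\ref{cor:env} and Lemma~\ref{lem:dual} complete
the proof, unless $p=5$ and some component of $E$ is isomorphic to $6.\fA_6$.

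In that case let $X_1,\ldots,X_r$ be the components of this type and
$E_1\nor\Gamma$ their product. Let $c_i$ be the block of $X_i$ covered by $c$ and
$d=c_1\cdots c_r$. Choose Sylow 5-subgroups $D_i$ of $X_i$, and put
$$D=D_1\cdots D_r,\qquad N=\bN_{E_1}(D),\qquad G'=\bN_G(D),\qquad
  \Gamma'=\bN_\Gamma(D).$$
Then $G=E_1G'$ and $\Gamma=E_1\Gamma'$. The invariance in Lemma~\ref{lem:A6}
allows us to choose idempotents $f_i\in WX_ic_i$ as in that lemma so that
$\Gamma'$ permutes them. Hence $f=f_1\cdots f_r$ is fixed by $\Gamma'$. The
algebras $WE_1d$ and $WNd$ are the tensor products of the $WX_ic_i$ and of the
$W\bN_{X_i}(D_i)c_i$, respectively. So $f$ generates $WE_1d$ as a two-sided
ideal, and $y\mapsto yf$ is an isomorphism $WNd\to fWE_1f$. Arguing coset by
coset, the same map is an isomorphism $WG'd\to fWGf$.

Thus the trivial source bimodule $WGf$ induces a Morita equivalence between $WGd$
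and $WG'd$, which commutes with $\Gamma'$. The block $b'$ corresponding to $b$ is
therefore transitive. As $N$ is solvable,
$\kappa(G')=\kappa(G/E_1)<\kappa(G)$.
\end{proof}

\begin{proof}[Proof of the Structure Theorem]
By Proposition~\ref{prop:red} we may assume that $B$ is a block of a reduced
group $G$. Put $Q=\bO_p(G)$, $Z=\bZ_{p'}(G)$ and $L=G/Z$. Then
$\bC_G(Q)=\bZ(Q)\times Z$. It follows that $\bO_p(L)=QZ/Z$ contains its
centraliser in $L$. The block idempotents of $G$ lie in $W\bC_G(Q)$, so $B$ is
the idempotent $e_\zeta$ of some $\zeta\in\Irr(Z)$. Hence $WGB=W_\alpha L$ for a
class $\alpha\in H^2(L,k^\times)$, and $D$ is a Sylow $p$-subgroup of $G$. For
$Q\le R\le D$ the only $B$-Brauer pair on $R$ is $(R,e_\zeta)$. Since $Q$ is
normal in $G$, and thus in $\cF$, we get $\cF=\cF_D(G)=\cF_D(L)$.

If $|\IBr(B)|=1$, then only one irreducible Brauer character of $G$ lies over
$\zeta$. A group with a central character of this kind is solvable. This is due
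to Navarro, Sp\"ath and Tiep \cite{NST} for $p\ne5$ and to Sambale \cite{Sa} for
$p=5$.
\end{proof}

\begin{rem}   \label{rem:ind}
Let $b$ be a transitive block of $G$ and $Q=\bO_p(G)$. A simple $kGb$-module is
inflated from a block of $G/Q$. The Brauer characters of that block belong to
$b$, so it is transitive as well. Moreover $m(G/Q)\le m(G)$. Finally, a reduced
group with $Q=1$ is an abelian $p'$-group. So, by induction on $(m(G),|G|)$ and
Proposition~\ref{prop:red}, a property holds for all simple modules in transitive
blocks provided that it holds for abelian $p'$-groups and is preserved by $\sim$
and by inflation from $G/\bO_p(G)$.
\end{rem}

\begin{cor}   \label{cor:local}
 Let $B$ be a transitive block of $G$ with maximal Brauer pair $(D,e)$, and let
 $L$ be as in the Structure Theorem.
 \begin{enumerate}[\rm(a)]
  \item The simple $kGB$-modules have vertex $D$ and endopermutation sources.
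  \item Let $Q=\bO_p(L)\le D$ and $(Q,e_Q)\le(D,e)$. Then $B$ is basically Morita
   equivalent over $W$ to the block $e_Q$ of $\bN_G(Q,e_Q)$.
 \end{enumerate}
\end{cor}

\begin{proof}
The simple modules of $B$ have equal dimensions, so they have height zero and
vertex $D$. Having an endopermutation source is preserved by inflation from
$G/\bO_p(G)$. It is also preserved by basic Morita equivalences, by the Mackey
formula and because restrictions and tensor products of endopermutation modules
are endopermutation modules. So (a) follows from Remark~\ref{rem:ind}.

By \cite{PZ}, a basic Morita equivalence induces basic Morita equivalences over
$k$ between the blocks of the normalisers of corresponding centric Brauer pairs.
We apply this to $Q$ and the equivalence in the Structure Theorem. On the side of
$L$ the normaliser is the whole group, so we obtain (b) over $k$. A basic Morita
equivalence over $k$ lifts to one over $W$ by \cite[Thm.~1.13]{KL}.
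\end{proof}

\begin{rem}
The hypothesis in part~(3) of the Structure Theorem is needed. Let $p=5$ and let
$V$ be the regular $\FF_5\Aut(\fA_6)$-module. The faithful blocks of
$V\rtimes6.\fA_6$ have the same Brauer characters as those of $6.\fA_6$, so they
are transitive by \cite[Thm.~2.8]{MNS}. Here $L=V\rtimes\fA_6$ is not even
5-solvable.
\end{rem}

\section{Canonical lifts}   \label{sec:can}

For a finite group $G$, let $\cS(G)$ be the set of triples
$\gamma=(\mu,a,\sigma)$, where $\mu$ is a linear character of $G$ of $p'$-order,
$a\in\Aut(G)$ and $\sigma\in\cG$. If $f$ is a class function on a subgroup $H$ of
$G$, or on the $p$-regular elements of $H$, we define a function $f^\gamma$ of
the same kind on $a^{-1}(H)$ by
$$f^\gamma(x)=\mu(x)\,\sigma\bigl(f(a(x))\bigr).$$
Composition makes $\cS(G)$ a group. It commutes with induction, with restriction
and with $f\mapsto f^0$. It preserves irreducible characters, and hence
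generalised Brauer characters. It need not preserve irreducible Brauer characters
when $\sigma\ne1$.

Let $B$ be a nilpotent block of $H$, with Brauer character $\vhi$ and maximal
Brauer pair $(D,e)$. For $u\in D$, let $e_u$ be the block of $\bC_H(u)$ with
$(\langle u\rangle,e_u)\le(D,e)$. We regard $e_u$ as an element of
$\overline\QQ\bC_H(u)$, which is supported on $p$-regular elements, and we extend
class functions linearly. By \cite[Thm.~1.2]{BP} we can write
$\Irr(B)=\{\chi_\la\mid\la\in\Irr(D)\}$ in such a way that
$$\chi_\la(ue_u)=\la(u)\,n_u\qquad(u\in D),$$
where $n_u\ne0$ is independent of $\la$ and $n_1=\vhi(1)$. The lifts of $\vhi$ are
the $\chi_\la$ with $\la$ linear. For a lift $\chi$ we define
$$\psi_\chi(u)=\frac{\vhi(e_u)}{\chi(ue_u)}\qquad(u\in D).$$

\begin{lem}   \label{lem:can}
 The function $\psi_\chi$ is a generalised character of $D$ of degree~$1$. There
 is exactly one lift $\chi$ of $\vhi$ with $\det\psi_\chi=1_D$.
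\end{lem}

\begin{proof}
By Brauer's characterisation of characters, $\Phi(g)=\vhi(g_{p'})$ is a
generalised character of $H$. Let $\sum_\la a_\la\chi_\la$ be its $B$-part and put
$\psi=\sum_\la a_\la\la$. Irreducible characters outside $B$ vanish on $ue_u$, by
Brauer's Second Main Theorem. Hence
$$\vhi(e_u)=\Phi(ue_u)=\psi(u)\,n_u.$$
Taking $u=1$ gives $\psi(1)=1$. For linear $\la$ we obtain
$\psi_{\chi_\la}=\la^{-1}\psi$, whose determinant is $\la^{-1}\det\psi$.
\end{proof}

As maximal Brauer pairs are conjugate, this lift does not depend on $(D,e)$. We
call it the \emph{canonical lift} in $B$. It plays the role that the extension of
$p'$-determinantal order plays in coprime Clifford theory \cite[Cor.~(6.28)]{Isa}.

\begin{lem}   \label{lem:natural}
 \begin{enumerate}[\rm(a)]
  \item Let $\chi$ be the canonical lift in a nilpotent block of $H\le G$, and let
   $\gamma\in\cS(G)$. Then $\chi^\gamma$ is the canonical lift in a nilpotent
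   block.
  \item Let $N\nor P$ have $p$-power index, and let $c$ be a $P$-invariant
   nilpotent block of $N$. If $N\le H\le P$, then the canonical lift in the block
   $c$ of $P$ restricts to the canonical lift in the block $c$ of $H$.
 \end{enumerate}
\end{lem}

\begin{proof}
(a) Let $\gamma=(\mu,a,\sigma)$. By Section~\ref{subsec:gen}, $\gamma$ preserves
the inclusion of Brauer pairs. So the block of $\chi^\gamma$ is nilpotent, and
$\chi^\gamma$ is a lift because its degree is minimal in that block. As $\mu$ is
trivial on $p$-elements, the transported Brauer pairs give
$\psi_{\chi^\gamma}=\sigma\circ\psi_\chi\circ a$.

(b) Let $\chi$ be the canonical lift for $P$ and $\vhi=\chi^0$. By Green's theorem
$\vhi_N$ is irreducible, so $\chi_H$ is a lift in the nilpotent block $c$ of $H$.
We use the Brauer pairs of the $P$-algebra $kNc$, see \cite[Sect.~IV.2]{AKO}.
These are pairs $(Q,f)$ with $Q$ a $p$-subgroup of $P$ and $f$ a block of
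$\bC_N(Q)$. Let $(D,f_D)$ be maximal, and let $(Q,f_Q)\le(D,f_D)$ for $Q\le D$.
Then $D$ is a defect group of $c$ in $P$, and $P=ND$. Comparing orders, $D\cap H$
is a defect group of $c$ in $H$.

For $Q\le D\cap H$, the sum $e_Q$ of the $\bC_H(Q)$-conjugates of $f_Q$ is a block
of $\bC_H(Q)$. If $Q\nor R\le D\cap H$, then $\Br_R(f_Q)f_R=f_R$, and hence
$\Br_R(e_Q)e_R=e_R$. So the $(Q,e_Q)$ are the subpairs of a maximal Brauer pair of
$H$. For $u\in D\cap H$ and $Q=\langle u\rangle$, the length of the orbit of $f_Q$
cancels in the quotient, and we find
$$\psi_{\chi_H}(u)=\vhi(f_Q)/\chi(uf_Q).$$
The right hand side does not involve $H$. So $\psi_{\chi_H}$ is the restriction of
$\psi_\chi$, and its determinant is trivial.
\end{proof}

Let $N\nor H$ and let $\theta\in\Irr(N)$ be $H$-invariant. A \emph{coherent
family} for $\theta$ in $H$ consists of an extension $\theta^{(P)}$ of $\theta$ to
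each $P$ with $N\le P\le H$ and $P/N$ a $p$-group, compatible with restriction and
with $H$-conjugation.

\begin{lem}   \label{lem:glue}
 Assume that $\theta$ has a coherent family in $H$, and that $\eta=\theta^0$ is
 irreducible and extends to $H$. Then $\theta$ has an extension $\hat\theta$ to
 $H$ with $\hat\theta_P=\theta^{(P)}$ for all $P$. It is unique up to a linear
 character of $H/N$ of $p'$-order.
\end{lem}

\begin{proof}
Let $Q/N$ be a $p'$-subgroup of $H/N$. An extension of $\eta$ to $Q$ has
multiplicity one in $\eta^Q=(\theta^Q)^0$. So some irreducible character has
multiplicity one in $\theta^Q$, and it extends $\theta$. Thus $\theta$ extends to
the preimage of every Sylow subgroup of $H/N$. By \cite[Cor.~(11.31)]{Isa} it has
an extension $\theta'$ to $H$.

Let $S/N$ be a Sylow $p$-subgroup of $H/N$ and write $\theta'_S=\la\theta^{(S)}$,
with $\la$ a linear character of $S/N$. By coherence, $\la$ agrees on elements of
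$S/N$ that are conjugate in $H/N$. By the focal subgroup theorem it extends to a
linear character $\hat\la$ of $H/N$. Then $\hat\theta=\hat\la^{-1}\theta'$
restricts to $\theta^{(S)}$, and so to every $\theta^{(P)}$. Two such extensions
differ by a linear character of $H/N$ that is trivial on $S/N$.
\end{proof}

\section{The prime two}   \label{sec:two}

In this section $p=2$, so the exception in Corollary~\ref{cor:env} does not occur.

\begin{prop}   \label{prop:family}
 Let $\vhi$ be an irreducible Brauer character in a weakly transitive block of
 $G$. Let $N=\bF^*(G)$, let $\eta\in\IBr(N)$ lie below $\vhi$, and let $T$ be the
 stabiliser of $\eta$ in $G$. Then $\eta$ has a $T$-invariant lift $\theta$ with a
 coherent family in $T$ such that
 $$(\theta^{(a(P))})^\gamma=\theta^{(P)}$$
 for all $P$ and all $\gamma=(\mu,a,\sigma)\in\cS(G)$ fixing $\eta$.
\end{prop}

\begin{proof}
Let $E=\bE(G)$, and let $c$ be the block of $E$ below $\eta$. It is transitive by
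Lemma~\ref{lem:comp}. If $(\mu,a,\sigma)$ fixes $\eta$, then $a$ normalises $T$.
Also $\mu$ is trivial on $E$, so $a$ sends $c$ to a Galois conjugate. The kernel
of $\eta$ on $\bZ_{p'}(E)$ is invariant under all such $a$. We factor it out of
$T$, and so assume that $c$ is faithful.

Take $\tilde E$ as in Corollary~\ref{cor:env}, and form $\tilde T=\tilde ET$ and
$\tilde N=\tilde EN$. Then $\tilde N$ is a central product of $\tilde E$ and a
nilpotent group, so its blocks covering $c$ are nilpotent. The quotient
$\Lambda=\tilde N/N$ is an abelian $p'$-group. Each $\gamma=(\mu,a,\sigma)$ fixing
$\eta$ defines an element of $\cS(\tilde T)$: we extend $a$ as in
Section~\ref{subsec:env}, and $\mu$ via $\tilde T/\tilde E\cong T/E$.

Let $\tilde\eta\in\IBr(\tilde N|\eta)$ and let $\tilde\theta$ be its canonical
lift. Write $\tilde\theta_N=e(\theta_1+\cdots+\theta_t)$ with distinct
$\theta_i\in\Irr(N)$. Then $e$ divides $|\Lambda|$. Let $\langle\,,\rangle$ be the
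bilinear form for which $\IBr(N)$ is orthonormal. By reciprocity, $e^2t$ is the
order of the stabiliser of $\tilde\theta$ in $\Irr(\Lambda)$, and
$\langle\tilde\eta_N,\tilde\eta_N\rangle$ is the order of the stabiliser of
$\tilde\eta$. These stabilisers coincide by Lemma~\ref{lem:natural}(a). Hence
$\sum_{i,j}\langle\theta_i^0,\theta_j^0\rangle=t$, so the $\theta_i^0$ are
irreducible and distinct. Let $\theta$ be the $\theta_i$ that lifts $\eta$. The
group $\Irr(\Lambda)$ is transitive on $\IBr(\tilde N|\eta)$. So, again by
Lemma~\ref{lem:natural}(a), neither $\theta$ nor $e$ depends on $\tilde\eta$.

Now let $N\le P\le T$ with $P/N$ a $p$-group. By Glauberman's lemma
\cite[(13.8), (13.9)]{Isa} we can choose $\tilde\eta$ to be $P$-invariant, and any
two such choices differ by a $P$-invariant $\nu\in\Irr(\Lambda)$. The block of
$\tilde NP$ covering that of $\tilde\eta$ is nilpotent. Let $\tilde\theta^{(P)}$
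be its canonical lift, which extends $\tilde\theta$ by
Lemma~\ref{lem:natural}(b). The character $\nu$ extends to
$\tilde NP/N=\Lambda\rtimes(P/N)$ with $P/N$ in its kernel. Hence the restriction
of $\tilde\theta^{(P)}$ to $P$ is independent of the choice of $\tilde\eta$.

The character $\theta$ is $P$-invariant. Let $\Xi$ be the part of this restriction
lying over $\theta$, so that $\Xi_N=e\theta$. The obstruction to extending $\theta$
to $P$ is killed both by $e$ and by $|P:N|$, so it vanishes. For each extension
$\theta'$ we have $\Xi=\theta'\rho$ for a unique character $\rho$ of $P/N$ of
degree $e$. As $p\nmid e$, there is exactly one extension with $\det\rho=1$, and we
define $\theta^{(P)}$ to be this one.

The construction does not depend on any choice made for $P$. It commutes with
restriction by Lemma~\ref{lem:natural}(b), and with every $\gamma$ fixing $\eta$
by Lemma~\ref{lem:natural}(a). The latter includes conjugation by the elements
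of $T$.
\end{proof}

\begin{thm}   \label{thm:two}
 Let $b$ be a weakly transitive $2$-block of $G$ and $\vhi\in\IBr(b)$. Then $\vhi$
 has a lift which is fixed by the stabiliser $\cS(G)_\vhi$.
\end{thm}

\begin{proof}
We use induction on $|G:\bZ_{p'}(G)|$. The claim is clear if this index is~1.
Otherwise $N=\bF^*(G)$ properly contains $\bZ_{p'}(G)$. Let $\eta$, $T$ and
$\theta$ be as in Proposition~\ref{prop:family}.

We first pass to a central extension on which automorphisms still act. Let $F$ be
the free group on the set $T/N$, let $R$ be the kernel of $F\to T/N$, and let
$n=|T:N|_{p'}$. Then $U=F/[F,R]R^n$ is a finite central $p'$-extension of $T/N$,
and $\Aut(T/N)$ acts on it compatibly. Every class in $H^2(T/N,k^\times)$ has a
representative whose values are $n$th roots of unity. The map $F\to T/N$ lifts to
the corresponding central extension, and the lift factors through $U$. So the
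class inflates to zero on $U$. Let $\hat T$ be the fibre product of $T$ and $U$
over $T/N$, and let $C$ be the kernel of $\hat T\to T$, a central $p'$-group. Then
$N\nor\hat T$, $\hat T/N\cong U$, and $\eta$ extends to $\hat T$.

Pull the coherent family back to $\hat T$. Let $\hat\theta\in\Irr(\hat T)$ be
given by Lemma~\ref{lem:glue}, and put $\hat\eta=\hat\theta^0$. If
$\gamma=(\mu,a,\sigma)\in\cS(G)$ fixes $\eta$, then $\gamma$ acts on the class
functions of $\hat T$. By Proposition~\ref{prop:family} and the uniqueness in
Lemma~\ref{lem:glue}, $\hat\theta^\gamma=\hat\theta\nu$ for a linear character
$\nu$ of $U$ of $p'$-order. With $\gamma'=(\nu,a,\sigma)\in\cS(U)$ we have
\begin{equation}   \label{eq:twist}
 (\hat\theta\xi)^\gamma=\hat\theta\,\xi^{\gamma'}\qquad\text{and}\qquad
 (\hat\eta\xi^0)^\gamma=\hat\eta\,(\xi^0)^{\gamma'}
\end{equation}
for all class functions $\xi$ on $U$.

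Let $\mathcal B$ be the set of $\beta\in\IBr(U)$ such that $\hat\eta\beta$ is
trivial on $C$, and so is a Brauer character of $T$. This set is a union of
blocks. By Clifford theory, $\beta\mapsto(\hat\eta\beta)^G$ is a bijection
$\mathcal B\to\IBr(G|\eta)$, see \cite[(8.9), (8.20)]{N}. Write
$\vhi=(\hat\eta\beta)^G$.

We claim that the block of $\beta$ is weakly transitive. Let $\hat S$ be a module
affording $\hat\eta$. On the modules $Y$ in that block, the functor
$Y\mapsto\Ind_T^G(\hat S\otimes Y)$ is exact and fully faithful, so it preserves
indecomposability. Hence, if $\beta'$ is in the block of $\beta$, then
$\vhi'=(\hat\eta\beta')^G$ is in $b$. By hypothesis $\vhi'=\vhi^\gamma$ for some
$\gamma=(\mu,a,1)$. After composing with an inner automorphism, $\gamma$ fixes
$\eta$. Then $\beta'=\beta^{\gamma'}$ by \eqref{eq:twist}, which proves the claim.

We have $|U:\bZ_{p'}(U)|\le|T:N|<|G:\bZ_{p'}(G)|$. By induction, $\beta$ has a lift
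$\xi$ fixed by $\cS(U)_\beta$. The character $\hat\theta\xi$ is trivial on the
$p'$-group $C$, and
$$\chi=(\hat\theta\xi)^G$$
is a lift of $\vhi$.

Let $\gamma\in\cS(G)_\vhi$. The $G$-conjugates of $\eta$ are liftable, so their
images under $\gamma$ are Brauer characters. Since $\gamma$ fixes $\vhi_N$, it
follows that $\eta^\gamma$ is a sum of $G$-conjugates of $\eta$, and by degrees it
is a single one. So we may assume that $\gamma$ fixes $\eta$. Now
$\beta^{\gamma'}$ is a generalised Brauer character of $U$. By \eqref{eq:twist} it
is an integral combination of members of $\mathcal B$, and
$(\hat\eta\beta^{\gamma'})^G=\vhi$. The linear independence of $\IBr(G|\eta)$ gives
$\beta^{\gamma'}=\beta$. Hence $\xi^{\gamma'}=\xi$, and $\chi^\gamma=\chi$ by
\eqref{eq:twist}.
\end{proof}

\section{Proof of the main theorem}   \label{sec:main}

It remains to count the $p$-rational lifts for odd $p$. This is where we need the
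equivalences of Section~\ref{sec:morita} to be defined over an unramified ring.

\begin{lem}   \label{lem:lattice}
 Let $p$ be odd, and let $S$ be a simple $kG$-module in a transitive block. Up to
 isomorphism there is exactly one $WG$-lattice $Y$ with $Y/pY\cong S$.
\end{lem}

\begin{proof}
We check the conditions in Remark~\ref{rem:ind}. The assertion holds for
$p'$-groups, and it is preserved by Morita equivalences over $W$. If
$Y/pY\cong S$, then $\bO_p(G)$ acts trivially on $Y/pY$. The kernel of
$\GL_n(W)\to\GL_n(k)$ is torsion-free, because $W$ is unramified and $p$ is odd.
So $\bO_p(G)$ acts trivially on $Y$, and the lattices lifting $S$ are the same for
$G$ and for $G/\bO_p(G)$.
\end{proof}

We can now complete the proof of the Main Theorem.

\begin{thm}
 Let $\vhi$ be an irreducible Brauer character in a transitive $p$-block of $G$.
 Then $\vhi$ has a lift $\chi$ with the same stabiliser in $\Aut(G)\times\cG$. It
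 satisfies $\QQ(\chi)=\QQ(\vhi)$, and for odd $p$ it is the only $p$-rational lift
 of $\vhi$.
\end{thm}

\begin{proof}
The stabiliser of any lift is contained in that of $\vhi$. So for $p=2$ the first
assertion follows from Theorem~\ref{thm:two}.

Let $p$ be odd, and let $K$ be the field of fractions of $W$. The roots of unity
of $p'$-order lie in $K$, while those of $p$-power order generate totally ramified
extensions of full degree. Hence a character of $G$ is $p$-rational if and only if
its values lie in $K$. A $p$-rational irreducible character is afforded by a
$KG$-module \cite[Thm.~(10.13)]{Isa}, and so by a $WG$-lattice. The $p$-rational
lifts of $\vhi$ are therefore exactly the characters of the $WG$-lattices lifting
the simple module of $\vhi$. By Lemma~\ref{lem:lattice} there is exactly one, say
$\chi$. An element of $\Aut(G)\times\cG$ that fixes $\vhi$ sends $\chi$ to a
$p$-rational lift of $\vhi$, and so fixes $\chi$.

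In both cases $\chi$ and $\vhi$ have the same stabiliser in $\cG$. Thus
$\QQ(\chi)=\QQ(\vhi)\subseteq\QQ_{|G|_{p'}}$, and in particular $\chi$ is
$p$-rational.
\end{proof}

\end{document}
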